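\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\pf}{\noindent{\bf Proof}.\ \ }
\newcommand{\epf}{\hfill$\Box$\vspace*{0.2cm}}

\begin{document}

\title{Open manifolds with uniformly positive isotropic curvature:
surgery at a single scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of the following theorem of Hong Huang: an open
manifold of dimension $n\geq 12$ with bounded geometry and uniformly positive
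isotropic curvature is a connected sum of quotients of $\Sp^n$ and
$\Sp^{n-1}\times\R$, in which only finitely many diffeomorphism types occur.
The proof uses Ricci flow with surgery along necks of one fixed size and
precision. We add to Perelman's entropy a potential which increases under
surgery. This gives noncollapsing in advance, and then canonical neighborhoods,
standard solutions and reduced volume are not needed.
\end{abstract}

\section{Introduction}

In \cite{Hu23b} Hong Huang classified the open manifolds of dimension
$n\geq 12$ with bounded geometry and uniformly positive isotropic curvature.
His argument continues the construction of Ricci flow with surgery on orbifolds
in \cite{Hu22} and \cite{Hu23}, which builds on the work of Hamilton
\cite{H97}, Perelman \cite{P1}, \cite{P2}, Chen-Tang-Zhu \cite{CTZ},
Bessi\`eres-Besson-Maillot \cite{BBM} and Brendle \cite{B19}. In this note we
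give a simpler proof. It uses no result of these three papers of Huang, and it
quotes no existence theorem for Ricci flow with surgery.

We first fix the meaning of connected sum. All orbifolds below have at most
isolated singularities, and $\Gamma$ always denotes a finite subgroup of $O(n)$
which acts freely on $\Sp^{n-1}$. Take a disjoint union of copies of members of
a collection $\mathcal X$, and in it a locally finite family of disjoint discs,
given by pairs of embeddings $\varphi,\varphi'$ of some $D^n/\Gamma$. Delete
the interiors of the discs and glue the boundaries by the maps
$\varphi'\circ\varphi^{-1}$. The result is a connected sum of members of
$\mathcal X$. For manifolds this is the notion in \cite{Hu23b}: the summands
are the vertices of a graph and the pairs are its edges. Loops, multiple edges
and infinite valence are allowed.

The result to be proved is

\begin{thm}[Theorem 1.1 in \cite{Hu23b}]\label{main}
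Let $n\geq 12$, and let $(M,g_0)$ be a complete noncompact $n$-manifold.
Assume that its isotropic curvature and its injectivity radius have positive
lower bounds, and that its scalar curvature has an upper bound. Then $M$ is
diffeomorphic to a possibly infinite connected sum of members of a finite
collection $\mathcal X$. Each member of $\mathcal X$ is a spherical
$n$-manifold or a manifold $(\Sp^{n-1}\times\R)/G$, with $G$ a discrete group
of isometries of the round cylinder.
\end{thm}

As in \cite{Hu23b}, it is deduced from a statement about orbifolds.

\begin{thm}[cf. Theorem 1.2 in \cite{Hu23b}]\label{orb}
Let $n\geq 12$, and let $(\Or,g_0)$ be a complete $n$-orbifold. Assume that its
isotropic curvature and the volumes of its unit balls have positive lower
bounds, and that its scalar curvature has an upper bound. Then there is $m$
such that $\Or$ is diffeomorphic to a connected sum of orbifolds $\Sp^n/G$ with
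$G\subset O(n+1)$ and $|G|\leq m$.
\end{thm}

\noindent (Compact $\Or$ is allowed. The hypothesis $n\geq 12$ enters only
through Brendle's pinching estimate; the rest of the proof needs $n\geq 5$. For
pinching in lower dimensions see \cite{Ch}, \cite{Cho} and \cite{BT}.)

In Perelman's scheme, which \cite{Hu23b} follows, noncollapsing and canonical
neighborhoods have to be proved together. Here noncollapsing comes first. The
pinching estimate and the contracted Bianchi identity produce a supersolution
of the heat equation of size $R^{1+\epsilon}$. From it we build a potential
whose increase under a surgery pays for the entropy lost in that surgery. After
this we need only one structural fact: a point of high curvature near the
middle of a long minimizing geodesic is the center of a neck. Finally, we
recognize a discarded component by cutting it along as many necks as possible
and applying the sphere theorem to the pieces. In this way we avoid canonical
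neighborhoods, the compactness and classification of ancient $\kappa$-solutions
(including \cite{BDNS}), the standard solution, reduced volume, and the gluing
of necks into tubes.

Entropy was applied to surgery before by Q. S. Zhang \cite{Z09} (see also Ye
\cite{Y}); Zhang works on the horns provided by canonical neighborhoods. Our
computation of the supersolution is modeled on Hamilton's gradient estimate in
\cite{H82}. Surgery with fixed parameters before the singular time goes back to
\cite{H97}; compare \cite{BBM}, and \cite{HS}, \cite{HK} for mean curvature
flow. The blow-up arguments adapt Sections 11 and 12 of \cite{P1}. Other
sources are indicated where they are used.

In Section 2 we state the results that we quote and define surgery. In Section
3 we prove noncollapsing, and in Section 4 we find necks. In Section 5 we prove
Theorems \ref{main} and \ref{orb}.

\section{Curvature pinching and surgical solutions}

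Fix $(\Or,g_0)$ as in Theorem \ref{orb}. Constants may depend on $(\Or,g_0)$,
but never on the surgery scale $h$ or on the number of surgeries. We write $R$
for scalar curvature, and $I$, $Z$ for the curvature tensors of the unit sphere
$\Sp^n$ and the unit cylinder $\Sp^{n-1}\times\R$. The cone PIC2 is defined by
\begin{equation}\label{pic}
R_{1313}+\lambda^2R_{1414}+\mu^2R_{2323}+\lambda^2\mu^2R_{2424}
-2\lambda\mu R_{1234}\geq 0
\end{equation}
for all orthonormal four-frames and all $\lambda,\mu\in[0,1]$. The cones PIC1
and PIC correspond to $\mu=1$ and to $\lambda=\mu=1$. On PIC we have
$|\Rm|\leq C(n)R$, so the curvature tensors of $g_0$ lie in a compact subset of
the interior of PIC. Rescale $g_0$ so that its Ricci flow exists on $[0,2]$
with $R\leq 1$, and put $T=n/(2\inf R_{g_0})$.

\begin{thm}[Brendle \cite{B19}]\label{pinch}
Let $n\geq12$ and let $\mathcal K$ be a compact subset of the interior of PIC.
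There is a continuous family of closed, convex, $O(n)$-invariant sets $\F_t$,
$0\leq t\leq T+1$, which is invariant under Hamilton's ODE, satisfies
$\mathcal K\subset\F_0$, and has the following properties.

(i) There are $\theta>0$ and an increasing function $\omega>0$, with
$\omega(s)/s\to0$ as $s\to\infty$, such that every $\Rm\in\F_t$ satisfies
$\Rm-\theta R\,I\in\mathrm{PIC}$ and $\Rm+\omega(R)I\in\mathrm{PIC2}$.

(ii) There are a neighborhood $\mathcal U$ of $I$ and a number $\lambda_0$ such
that $\lambda\,\mathcal U\subset\F_t$ for all $\lambda\geq\lambda_0$ and all
$t$.
\end{thm}

\noindent (Without (ii) this is Theorem 1.2 in \cite{B19}. Item (ii) is a
property of the sets constructed there; it is the one used in the proof of
Proposition 8.2 in \cite{B19} to show that surgery preserves them.)

Let $\mathcal K$ contain the curvature tensors of $g_0$, and also the multiples
of $Z$ whose ODE solutions blow up at a time in $[1,T+2]$. For $t\geq1$ the
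closed convex set $\F_t$ then contains arbitrarily large multiples of $Z$, so
\begin{equation}\label{rec}
\F_t+\lambda Z\subset\F_t\qquad(\lambda\geq0,\ t\geq1).
\end{equation}

We also quote the following facts. In (A)--(C) the flow is complete and weakly
PIC2, and lives on a manifold.

(A) If the curvature is bounded on $(t_0,t_1]$, then $(t-t_0)R$ is
nondecreasing in $t$ at each point \cite{B09}.

(B) A nonflat ancient flow with bounded curvature has asymptotic volume ratio
zero (Lemma 4.5 in \cite{CW}, Lemma 4.2 in \cite{BCW}).

(C) A nonflat ancient flow with bounded curvature which satisfies
$\Rm-\theta R\,I\in\mathrm{PIC1}$ for some $\theta>0$ has constant curvature
(Theorem 6.4 in \cite{B19}, after \cite{BHS}).

(D) On a compact space, the normalized flow of a strictly PIC1 metric converges
to constant curvature (\cite{BS09}, \cite{B08}), and a strictly PIC Einstein
metric has constant curvature \cite{B10}. At positive times of a compact weakly
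PIC2 flow, the set of frames giving equality in (\ref{pic}) for fixed
$\lambda,\mu$ is invariant under parallel transport \cite{BS08}.

As usual, tools which rest on local computations, comparison geometry and the
maximum principle are used on orbifolds, where their proofs are the same. These
are (D), Shi's existence theorem and derivative estimates, Hamilton's weak and
strong maximum principles (see \cite{C+}), the entropy formula, and the theorems
of Bishop-Gromov and Toponogov. For the de Rham, splitting, soul and compactness
theorems on orbifolds see Sections 2--5 of \cite{KL}.

Fact (B) extends to orbifolds as follows. If the soul has positive dimension,
the rays from a regular point of the soul are orthogonal to it. Their
directions form a null set, so the asymptotic volume ratio is zero. If the soul
is a point, the orbifold is diffeomorphic to $\R^n/\Gamma$, and we apply (B) to
its finite manifold cover.

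\vspace*{0.2cm}
\noindent{\bf Definition}. Let $c_n=1/((n-1)(n-2))$ and $Y=\Sp^{n-1}/\Gamma$. A
\emph{neck} of scale $r=R(x)^{-1/2}$ centered at $x$ is an embedded copy of
$Y\times[-\delta^{-1},\delta^{-1}]$, with $x\in Y\times\{0\}$, on which
$r^{-2}g$ is $\delta$-close in $C^2$ to $\bar g=c_n^{-1}(g_Y+d\xi^2)$. The
number $\delta$ is fixed once and for all in Lemma \ref{surg}.
\vspace*{0.2cm}

Choose a smooth function $\zeta(z)$ with $\zeta=0$ for $z\leq0$,
$\zeta=e^{-1/z}$ for small $z>0$, $0<\zeta'\leq1$ for $z>0$, and $\zeta'=1$ for
large $z$. Put $f(z)=\int_0^z\tanh\zeta$. Choose a cutoff function $\chi(z)$
equal to $1$ for $z\leq1/3$ and to $0$ for $z\geq2/3$.

To do \emph{surgery} on a neck, cut it along $\xi=0$ and use the coordinate
$z=1-|\xi|$ on each half. Attach to each half a disc $D^n/\Gamma$ with radial
coordinate $e^{1-z}$, $1\leq z\leq\infty$, and set
\[
g_+=e^{-2f}\big(\chi g+(1-\chi)r^2\bar g\big).
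\]
Near the \emph{tip} $z=\infty$ this metric is round, since there
$f=\log\cosh(z-z_1)+\text{const}$. We call $\{z\geq0\}$ the \emph{cap}, and the
whole capped half $N=\{z\geq1-\delta^{-1}\}$ a \emph{new region}. The metric is
unchanged outside the caps, and topologically a surgery is undone by a
connected sum.

\begin{lem}[cf. \cite{H97}, and Proposition 8.2 in \cite{B19}]\label{surg}
There are constants $\delta,r_0,z_0,c_0\in(0,1/3)$ and $C_0,C_1\geq2$ such that
surgery on a neck of scale $r\leq r_0$ preserves the condition $\Rm\in\F_t$
($t\geq 1$), and such that, in units where $r=1$:

(a) for $0<z\leq z_0$ we have $R_+-R\geq c_0f''$ and
$|\Rm_+-\Rm|+f+|\Delta f|\leq C_0f''$;

(b) $|R-1|\leq c_0$ on the neck, $R_+\geq1+3c_0$ for $z\geq z_0/2$, and
$R_+\leq C_0$ on $N$;

(c) the neck and $N$ have intrinsic diameter at most $C_1$, and the distance
from $\partial N$ to the cap exceeds $10\max\{1,\diam\partial N\}$, where
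$\partial N$ has its intrinsic metric.
\end{lem}

\pf Take $r=1$ and compare curvature tensors in orthonormal frames. For
$z\leq1/3$ we have $g_+=e^{-2f}g$, and $f,f'=o(f'')$ as $z\to0$. The formula for
a conformal change, together with $\Rm=c_nZ+O(\delta)$, gives
\[
\Rm_+=\Rm+c_nf''\,(I-Z+o(1))=(1-f'')\,\Rm+f''c_n\,(I+o(1)),
\]
where $o(1)\to0$ as $z,\delta\to0$. For small $z_0$ and $\delta$ this proves
(a). By convexity and Theorem \ref{pinch}(ii), it also proves that $\F_t$ is
preserved where $z\leq z_0$, provided $r_0$ is small.

The model metric $e^{-2f}\bar g$ has curvature tensor
\[
c_ne^{2f}\big((1-f'^2-f'')Z+f''I\big).
\]
For $z>0$ we have $0<f''\leq1-f'^2$. Hence $e^{2f}(1-f'^2)$ is nondecreasing,
and the scalar curvature of the model exceeds $1$. On the compact set
$\{z_0/2\leq z\leq\infty\}$ the coefficient of $I$ has a positive lower bound,
and $\Rm_+$ differs from the model by $O(\delta)$. We now decrease $c_0$, then
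$\delta$ and $r_0$. This gives (b) and (c), and $\F_t$ is preserved on this set
by Theorem \ref{pinch}(ii) and (\ref{rec}). \epf

\noindent{\bf Definition}. Let $0<h\leq r_0$. An \emph{$h$-surgical solution}
is a finite sequence of complete Ricci flows with bounded curvature on
consecutive time intervals, the first of which starts from $(\Or,g_0)$. To pass
from one to the next, we do surgery on a family of disjoint old necks of scale
$h$ and then delete some components.

Here the \emph{past} of a point $(x,t)$ is its worldline, followed backward
until it first lies in a new region at the moment when that region is created,
or else until time $0$. A neck of scale $r$ is \emph{old} if every point within
distance $r$ of it has $R\leq2r^{-2}$ and a past of duration greater than
$r^2$. At a surgery time, both the orbifold before surgery and the one after
surgery (before deletion) count as time slices.
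\vspace*{0.2cm}

Disjoint necks whose scales lie between two positive constants form a locally
finite family, so surgery keeps the metric complete. No surgery occurs for
$t\leq2$. By Lemma \ref{surg} and the maximum principle, $\Rm\in\F_t$ at all
times. Thus every blow-up limit is weakly PIC2 and satisfies
$\Rm-\theta R\,I\in\mathrm{PIC}$. Surgery does not decrease $\inf R$, and
$(\partial_t-\Delta)R\geq\frac2nR^2$, so a nonempty slice has $t<T$.

A new region $N$ created at time $s$ has two further properties.

(N1) At time $s$ we have $R\leq C_0h^{-2}$ within distance $h$ of $N$.

(N2) If one point of $N$ is still present at a time $t\leq s+h^2$, then all of
$N$ is, and the pasts of its points reach back to time $s$.

\noindent The first follows from Lemma \ref{surg}(b) and the curvature bound
near old necks. The second holds because $N$ is connected and cannot meet an
old neck of scale $h$ during $(s,s+h^2]$.

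\section{Noncollapsing of surgical solutions}

\begin{prop}\label{nc}
There is $\kappa>0$, independent of $h$, with the following property. If
$r\leq1$ and $R\leq r^{-2}$ on a ball $B(x,r)$ in a slice of an $h$-surgical
solution, then $\vol B(x,r)\geq\kappa r^n$.
\end{prop}

\pf We use units in which $h=1$.

\emph{Step 1: a supersolution.} Let $E=\Ric/R$ and $S=R-\alpha|\Ric|^2/R$, with
$\alpha>0$ small. The evolution equations for $\Ric$ and $R$ give
\[
(\partial_t-\Delta)\frac{|\Ric|^2}{R}
=-2R|\nabla E|^2+\frac{4R_{ikjl}R_{ij}R_{kl}}{R}-\frac{2|\Ric|^4}{R^2}.
\]
Since $|\Rm|\leq CR$, for small $\alpha$ we get $R/2\leq S\leq R$ and
\[
(\partial_t-\Delta)S\geq\tfrac1nR^2+2\alpha R|\nabla E|^2.
\]
By Lemma \ref{surg} we can fix $\alpha$ so small that, in addition, at every
surgery
\begin{equation}\label{jump}
\begin{gathered}
S_+-S\geq\tfrac12c_0f''\ \text{ for }0<z\leq z_0,\\
S_+\geq1+2c_0\ \text{ for }z\geq z_0/2,\qquad
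S\leq1+c_0\ \text{ on the neck}.
\end{gathered}
\end{equation}

The contracted Bianchi identity reads
$(\frac12g-E)\nabla R=R\operatorname{div}E$. A tensor in PIC satisfies
$R-2R_{nn}=\sum_{i,j<n}R_{ijij}\geq0$, because $n-1\geq4$. Applying this to
$\Rm-\theta R\,I$ gives $\frac12g-E\geq\theta g$. Therefore $|\nabla R|$, and
hence $|\nabla S|$, is at most $CR|\nabla E|$. So there is $\epsilon\in(0,1)$
such that
\[
(\partial_t-\Delta)S\geq\tfrac1nS^2+\epsilon\frac{|\nabla S|^2}{S},
\qquad\text{whence}\qquad
(\partial_t-\Delta)S^{1+\epsilon}\geq\tfrac1nS^{2+\epsilon}.
\]

The function $\phi(y)=\sqrt{1+y}-1$ is increasing and concave, and
$y\phi'\geq\phi/2$. Put $\Phi(s)=\phi(s^{1+\epsilon})$. Then
$(\partial_t-\Delta)\Phi(S)\geq\frac1{2n}S\,\Phi(S)$. If $\tau>0$ satisfies
$d\tau/dt=-1$, it follows that
\[
(\partial_t-\Delta)\big(\tau\Phi(S)\big)
\geq\Big(\frac{\tau S}{2n}-1\Big)\Phi(S)\geq-\Phi(2n/\tau).
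\]
As $\Phi(s)\leq\min\{s^{1+\epsilon},s^{(1+\epsilon)/2}\}\leq s$, the function
$e(\tau)=\int_\tau^\infty\Phi(2n/\sigma)\,d\sigma$ is bounded on $[0,\infty)$.
This is where $\epsilon>0$ is needed. For any constants $A_0,\Lambda>0$, the
potential
\[
V_\tau=A_0+\Lambda\Big(\tau\Phi(S)+\frac{S}{1+S}+e(\tau)\Big)
\]
thus satisfies $(\partial_t-\Delta)V_\tau\geq0$.

\emph{Step 2: the entropy inequality.} On a slice define
\[
\W_\tau(u)=\int\Big(\tau\big(4|\nabla u|^2+Ru^2\big)
-u^2\log(\tau^{n/2}u^2)+V_\tau u^2\Big).
\]
We claim that for suitable $A_0$ and $\Lambda$, independent of $h$,
\begin{equation}\label{ls}
\W_\tau(u)\geq0\qquad\text{whenever }\int u^2\leq1
\text{ and }0<\tau\leq(T+1)h^{-2}-t .
\end{equation}
Here $u$ is Lipschitz with compact support, and $(T+1)h^{-2}$ is the time $T+1$
in the present units. Apart from $V_\tau$ the functional is scale invariant. So
the logarithmic Sobolev inequality of $g_0$, which follows from the curvature
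and volume bounds, gives $A_0$ such that (\ref{ls}) holds at $t=0$.

Suppose (\ref{ls}) holds at time $t_1$ and the flow is smooth on $[t_1,t_2]$.
Let $u^2$ solve the conjugate heat equation with compactly supported data at
$t_2$, and let $d\tau/dt=-1$. Then $\int V_\tau u^2$ is nondecreasing in $t$,
because $V_\tau$ is a bounded supersolution. The rest of $\W_\tau(u)$ is
Perelman's entropy up to a constant, so it is also nondecreasing. (See
\cite{P1}, and for complete flows Corollary 4.1 in \cite{Z12} or Section 4 of
\cite{Hu18}. Shi's estimates supply the derivative bounds for $t>t_1$, and
Fatou's lemma handles $t=t_1$.) At time $t_1$ the function $u$ has Gaussian
decay, so (\ref{ls}) applies to it by approximation. Hence (\ref{ls}) holds at
$t_2$. Deleting components is harmless, so it remains to treat surgery.

\emph{Step 3: surgery preserves (\ref{ls}).} In this step $c,C>0$ do not depend
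on $\Lambda$, $\tau$ or $\Gamma$. A sign $+$ refers to the metric after
surgery.

Given $u$ after surgery, put $u_1=u\cos\beta$ and $u_2=u\sin\beta$. Here
$\beta=\beta(z)$ increases from $0$ to $\pi/2$ across the set
$\Omega=\{z_0/2\leq z\leq z_0\}$ in each cap, and $\beta=0$ outside the caps.
Since $u_1^2+u_2^2=u^2$ and
$|\nabla u_1|^2+|\nabla u_2|^2=|\nabla u|^2+|\nabla\beta|^2u^2$, we have
\begin{equation}\label{ims}
\W^+_\tau(u)\geq\W^+_\tau(u_1)+\W^+_\tau(u_2)-C(1+\tau)\int_\Omega u^2 .
\end{equation}

On the support of $u_1$ we have $g_+=e^{-2f}g$. So $w=e^{-nf/2}u_1$ is a
function on the slice before surgery, with $w^2\,dv=u_1^2\,dv_+$ and
$\log u_1^2=\log w^2+nf$. Moreover
\[
\int|\nabla u_1|_+^2\,dv_+\geq\int\big|\nabla w+\tfrac n2w\nabla f\big|^2dv
\geq\int\big(|\nabla w|^2-\tfrac n2w^2\Delta f\big)\,dv .
\]
By (\ref{jump}), $V^+_\tau-V_\tau\geq c\Lambda(1+\tau)f''$ for $z\leq z_0$.
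Using $\W_\tau(w)\geq0$ and Lemma \ref{surg}(a), we obtain
\begin{equation}\label{u1}
\begin{split}
\W^+_\tau(u_1)&\geq\int\big(V^+_\tau-V_\tau-2n\tau\Delta f-nf\big)w^2\,dv\\
&\geq(c\Lambda-C)(1+\tau)\int f''u_1^2\,dv_+ .
\end{split}
\end{equation}

To treat $u_2$ we first bound $|\Gamma|$. Let $\sigma=\max\{\tau,\sigma_0\}$,
where $\sigma_0\leq 1$ is a small constant. Apply (\ref{ls}) before surgery,
with parameter $\sigma$, to a normalized bump function of $\xi$ on the neck.
This function is a fixed profile times $|\Gamma|^{1/2}$, up to a bounded
factor. The result is
\[
\log|\Gamma|\leq\sup_{\rm neck}V_\sigma+C(1+\tau).
\]
We have $e(\tau)\geq e(\sigma)$ and $\sigma\leq\tau+\sigma_0$. So the second
line of (\ref{jump}) allows us to fix $\sigma_0$, independently of $\Lambda$,
such that
\[
V^+_\tau\geq\sup_{\rm neck}V_\sigma+c\Lambda(1+\tau)
\qquad\text{on }\{z\geq z_0/2\}.
\]
This set has a $|\Gamma|$-fold cover which is uniformly bilipschitz to a
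Euclidean ball. The lift of $u_2$ vanishes on the boundary, and its square has
integral at most $|\Gamma|$. The Euclidean logarithmic Sobolev inequality
therefore gives, on each cap,
\[
\int\Big(4\tau|\nabla u_2|^2-u_2^2\log(\tau^{n/2}u_2^2)\Big)
\geq-(C+\log|\Gamma|)\int u_2^2 .
\]
Combining the last three displays and summing over the caps, we get
\begin{equation}\label{u2}
\W^+_\tau(u_2)\geq(c\Lambda-C)(1+\tau)\int u_2^2\,dv_+ .
\end{equation}
Since $f''\geq c$ on $\Omega$, the inequalities (\ref{ims})--(\ref{u2}) give
$\W^+_\tau(u)\geq0$ when $\Lambda$ is large. This proves (\ref{ls}).

\emph{Step 4: conclusion.} Take $\tau=r^2$. On $B(x,r)$ we have
$\tau\Phi(S)\leq\tau R\leq1$, so $V_\tau\leq C$. Also $|\Rm|\leq Cr^{-2}$ there,
so $\vol B(x,r)\leq C\vol B(x,r/2)$. Let $u$ be the multiple of
$\max\{0,r-d(x,\cdot)\}$ with $\int u^2=1$. Then (\ref{ls}) and Jensen's
inequality give $0\leq C+\log(r^{-n}\vol B(x,r))$. \epf

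\section{Existence of necks}

For $L\geq1$, call an $h$-surgical solution \emph{$L$-fine} if $h\leq1/L$ and
all its sectional curvatures are at least $-(Lh)^{-2}$. In such a solution
volume comparison applies on all scales comparable to $h$ or smaller.

We need two standard local estimates. First, by Lemma 8.3 in \cite{P1},
\begin{equation}\label{dist}
R\leq\rho^{-2}\text{ on }B_t(x,\rho)\cup B_t(y,\rho)
\quad\Longrightarrow\quad\frac{d}{dt}d_t(x,y)\geq-\frac C\rho .
\end{equation}
Second, suppose that $B=B_0(y,A)$, with $A\geq1$, evolves by Ricci flow on
$[-\sigma,0]$, and that $R\leq K$ there and $\sigma\leq K$. Then
\begin{equation}\label{loc}
R(y,0)\leq C(K)\Big(\sup_BR(\cdot,-\sigma)+\frac\sigma A\Big).
\end{equation}
Indeed, $B_t(y,2cA)\subset B$ for some $c=c(K)>0$. Let $\psi$ be a smooth
nondecreasing function of $d_t(y,\cdot)/(cA)$ which vanishes on $[0,1/2]$ and
equals $1$ at $1$. By (\ref{dist}) and Laplacian comparison,
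$(\partial_t-\Delta)\psi\geq-C/A$. The maximum principle then bounds
$e^{-C(t+\sigma)}R$ on $B_t(y,cA)$ by
$\sup_BR(\cdot,-\sigma)+K(\psi+C(t+\sigma)/A)$.

\begin{prop}[cf. 11.6 in \cite{P1}]\label{vc}
For each $v>0$ there is $K=K(v)$ such that the following holds in every
$1$-fine solution. If $t\geq1$, $r\leq h$ and $\vol B_t(x,r)\geq vr^n$, then
$R\leq Kr^{-2}$ on the part of the past of $(x,t)$ lying in $[t-r^2/K,t]$.
\end{prop}

\pf Rescale so that $r=1$. By volume comparison, $\vol B_t(x,1/4)\geq2w$ with
$w=w(v)>0$. Let $\tau\leq1$ be a constant to be chosen. Follow $x$ backward,
and stop at the first time $a$ at which
\begin{center}
(i) $a=t-\tau$, \ or \ (ii) $\vol B_a(x,1)=w$, \ or\\
(iii) a cap created at time $a$ meets $\overline{B_a(x,2)}$.
\end{center}
Surgeries do not affect $\overline{B_s(x,2)}$ for $a<s\leq t$. In case (iii)
the ball $\overline{B_a(x,2)}$ lies in a new region, so $R\leq C_0$ on it. For
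$a\leq s\leq t$ and $d_s(x,y)\leq2$, put $\ell(y,s)=2-d_s(x,y)$ in case (iii),
and $\ell(y,s)=\min\{2-d_s(x,y),\sqrt{s-a}\}$ otherwise.

We claim that $R\ell^2\leq K_1$, with $K_1=K_1(w)\geq4$ independent of $\tau$.
If not, there is a sequence of examples in which the maximum of $R\ell^2$ tends
to infinity. Let it be attained at $(y,s)$, and write $Q=R(y,s)$ and
$\ell=\ell(y,s)$. Then $Q\to\infty$, and $R(y',s')\leq4Q$ whenever
\[
\max\{a,s-\ell^2/2\}\leq s'\leq s,\qquad d_{s'}(x,y')\leq d_s(x,y)+\ell/2 .
\]
Fix $A$. Far out in the sequence, (\ref{dist}) shows that the worldlines from
$B_s(y,AQ^{-1/2})$ remain in this set for backward time $\min\{A/Q,s-a\}$.
Rescale by $Q$.

If $Q(s-a)$ is bounded along a subsequence, we are in case (iii), and the
rescaled curvature at time $a$ tends to zero. This contradicts (\ref{loc}) for
large $A$. So $Q(s-a)\to\infty$. Before rescaling, $\vol B_s(x,1)\geq w$ gives
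$\vol B_s(y,\rho)\geq cw\rho^n$ for all $\rho\leq3$. Hence a subsequence
converges to a complete, nonflat, weakly PIC2 ancient flow with bounded
curvature and positive asymptotic volume ratio. This contradicts (B), and the
claim follows.

In particular $R\leq K_1/(s-a)$ on $B_s(x,1)$. By (\ref{dist}) we can choose
$\tau=\tau(K_1)$ so that the worldlines from $B_t(x,1/4)$ stay in $B_s(x,1/2)$
for $s\in[a,t]$. Their volume increases backward in time, since $R>0$. So (ii)
does not occur. In case (iii) the past of $(x,t)$ is contained in $[a,t]$, and
$R\leq K_1$ on it. In case (i), $R(x,s)\leq2K_1/\tau$ for $s\geq t-\tau/2$.
Take $K=2K_1/\tau$. \epf

\begin{prop}[cf. 11.7 in \cite{P1}]\label{cv}
There are $v_0>0$ and a function $D(\cdot)$ such that the following holds in
every $1$-fine solution. If $t\geq1$, $r\leq h$ and $R(x,t)\leq r^{-2}$, then
$\vol B_t(x,r)\geq v_0r^n$, and $R\leq D(A)r^{-2}$ on $B_t(x,Ar)$ for every
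$A$.
\end{prop}

\pf The second assertion follows from the first by volume comparison and
Proposition \ref{vc}. Suppose the first fails, so that
$r_k^{-n}\vol B(x_k,r_k)\to0$ in a sequence of examples. Let $\rho_k$ be the
largest $\rho\leq r_k$ with $R\leq\rho^{-2}$ on $B(x_k,\rho)$. By Proposition
\ref{nc}, $\vol B(x_k,\rho_k)\geq\kappa\rho_k^n$, so $\rho_k/r_k\to0$. Rescale
so that $\rho_k=1$, and shift the time to $0$. Then $h_k\to\infty$ and
$R(x_k,0)\to0$, while $R(y_k,0)=1$ at some $y_k\in\overline{B_0(x_k,1)}$.

By Proposition \ref{vc} there is $K$ such that $R\leq K$ during $[-1/K,0]$ on
the pasts of all points of $B_0(x_k,3)$. Let $\sigma_k\leq1/K$ be maximal such
that all these pasts reach time $-\sigma_k$. If $\sigma_k<1/K$, then (N1) gives
$R\leq C_0h_k^{-2}$ on all of them at that time, and (\ref{loc}) gives
$1\leq C(h_k^{-2}+\sigma_k)$. So $\sigma_k$ stays away from zero. A subsequence
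then converges to a local Ricci flow on $B_0(x,2)\times(-\sigma,0]$ with
$R\geq0$, $R(x,0)=0$ and $R(y,0)=1$. This contradicts the strong maximum
principle. \epf

\begin{prop}[cf. 12.1 in \cite{P1}, and Lemma 4.3 in \cite{P2}]\label{neck}
For each $A\geq1$ there is $L=L(A)\geq1$ such that the following holds in every
$L$-fine solution. If $R(x,t)=r^{-2}$ with $r\leq h$, and
$\overline{B_t(x,Ar)}$ contains the midpoint of a minimizing geodesic of length
$Lr$, then $x$ is the center of an old neck.
\end{prop}

\pf Take points $(x_k,t_k)$ which satisfy the hypotheses with $L_k\to\infty$.
Note that $t_k>2$ and $r_k\to 0$, so the preceding propositions apply at all
times considered below. Rescale so that $R(x_k,t_k)=1$, and shift $t_k$ to $0$.
The rescaled surgery scales satisfy $h_k\geq1$. After passing to a subsequence,
the slices at time $0$ converge in the pointed Gromov-Hausdorff sense to a
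nonnegatively curved Alexandrov space. This space contains a line, so it is a
product $X\times\R$. From now on we use only this splitting, and not the
geodesics.

It suffices to show that a subsequence converges smoothly to a round
$\Sp^{n-1}/\Gamma\times\R$, and that the pasts of points at bounded distance
from $x_k$ become arbitrarily long.

\emph{Case 1: there is $K_0$ such that, for every $\rho$, we have $R\leq K_0$
on $B_0(x_k,\rho)$ for large $k$.}

Call $b\geq0$ \emph{good} if there is $K$ such that, for every $\rho$ and all
large $k$, the pasts of the points of $B_0(x_k,\rho)$ reach time $-b$ and have
$R\leq K$ during $[-b,0]$. Thus $0$ is good. Given $\bar b$, we will find
$\sigma>0$ such that $b+\sigma$ is good whenever $b\leq\bar b$ is good.

Let $b>0$ be good. By Proposition \ref{nc}, any subsequence has a further
subsequence which converges to a complete weakly PIC2 flow on $(-b,0]$ with
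bounded curvature. At time $0$ the limit splits off a line. It is therefore a
manifold, as its singularities are isolated. It is nonflat, hence strictly PIC,
so the kernel of $\Ric$ has dimension at most one. By Hamilton's strong maximum
principle this kernel is a parallel line field, independent of time. So the
limit is a product at all times.

By (A) we have $R(\cdot,s)\leq K_0b/(s+b)$ on the limit. Then (\ref{dist})
gives $d_s\leq d_0+C\bar b\sqrt{K_0}$. Volumes increase backward in time, and
the unit balls at time $0$ have a lower volume bound by Proposition \ref{nc}.
So by volume comparison all unit balls, at all times $s\in(-b,0]$, have volume
at least $2v$, where $v=v(K_0,\bar b)>0$. The approximating metrics are
uniformly continuous in time on $[-b,0]$. We conclude:
\begin{itemize}
\item every pointed limit of the slices at time $-b$ splits off a line;
\item for every $\rho$ and large $k$, the unit balls at time $-b$ centered on
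the pasts of $B_0(x_k,\rho)$ have volume at least $v$.
\end{itemize}
Both statements also hold for $b=0$.

By Proposition \ref{vc}, these pasts have $R\leq K(v)$ during
$[-b-1/K(v),-b]$, as far as they extend. Choose $\sigma\leq\min\{1,1/K(v)\}$ so
that under this curvature bound lengths change by a factor of at most $2$ in
time $\sigma$. Suppose $b+\sigma$ is not good. Then, for some $\rho$ and along
a subsequence, a past from $B_0(x_k,\rho)$ ends in a new region $N_k$ at a time
$s_k\in(-b-\sigma,-b]$. We may assume that $h_k\to\infty$ or that $h_k$ is
bounded.

Suppose $h_k\to\infty$. We may enlarge $\rho$, and take $s_k$ to be the latest
time at which one of these pasts ends. By (N1), $R\leq C_0h_k^{-2}$ on all of
them at time $s_k$. Now (\ref{loc}) gives $1\leq C(h_k^{-2}+1/\rho)$ with $C$
independent of $\rho$. This is false for large $\rho$ and $k$.

Suppose $h_k$ is bounded. Since $\sigma\leq h_k^2$, all of $N_k$ is present at
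time $-b$, by (N2). The pasts of $B_0(x_k,\rho')$ cover a ball about $x_k$ at
time $-b$ whose radius tends to infinity with $\rho'$. A path in $N_k$ of
$g(s_k)$-length at most $C_1h_k$ has $g(-b)$-length at most $2C_1h_k$ as long
as it stays in this ball. So for a fixed large $\rho'$ the ball contains $N_k$,
and the two metrics on $N_k$ are $2$-bilipschitz. Let $o_k$ be the tip. By
Lemma \ref{surg}(c), a shortcut along $\partial N_k$ shows that at time $-b$
\[
d(p,q)\leq d(p,o_k)+d(o_k,q)-1\qquad\text{for all }p,q\notin N_k
\]
in the component of $o_k$. So a limit point of the $o_k$ lies on no line. This
is impossible in a product with $\R$.

Hence every $b$ is good, and a subsequence converges to an ancient product flow
on $X\times\R$. It has $R\leq K_0$ by (A). The condition
$\Rm-\theta R\,I\in\mathrm{PIC}$ on $X\times\R$ implies
$\Rm-\theta R\,I\in\mathrm{PIC1}$ on $X$. By (C), $X$ is a round
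$\Sp^{n-1}/\Gamma$. This settles Case 1.

\emph{Case 2: there is no such $K_0$.}

For each $j$ there is then $\rho_j$ such that, for infinitely many $k$, the
ball $B_0(x_k,\rho_j)$ contains a point with $R\geq j^2$. By the usual point
picking we find $y\in B_0(x_k,\rho_j+2)$ with $Q=R(y)\geq j^2$ and $R\leq4Q$ on
$B_0(y,jQ^{-1/2})$. For fixed $j$, Proposition \ref{cv} bounds $Q$
independently of $k$. So we can choose $k=k(j)\geq j$, with corresponding $y_j$
and $Q_j$, such that the slice rescaled by $Q_j$ and based at $y_j$ is
$1/j$-close to $(Q_j^{1/2}X)\times\R$ in the pointed Gromov-Hausdorff sense.

Case 1 applies to a subsequence of this new sequence, and shows that
$Q_j^{1/2}\diam X$ is bounded along a subsequence. So $X$ is a point. But
$X\times\R$ has dimension $n$, by the volume bound in Proposition \ref{cv}.
Thus Case 2 does not occur. \epf

\section{Proof of Theorems \ref{main} and \ref{orb}}

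Call an orbifold \emph{$m$-standard} if each of its components is a connected
sum of orbifolds $\Sp^n/G$ with $|G|\leq m$.

If surgery on a locally finite family of necks yields an $m$-standard orbifold,
then the original orbifold is $m$-standard. Indeed, the hypersurfaces along
which the given sum is formed are locally finite and miss the singular points.
So each attached disc can be shrunk off them by an isotopy supported near that
disc. The connected sums which undo the surgery then take place inside the
summands.

\begin{lem}[cf. Propositions 6.6 and 6.17 in \cite{B19}]\label{closed}
For each $C$ there are $s_0>0$ and $m$ with the following property. Let $P$ be
a compact connected $n$-orbifold with curvature in $\F_t$, $t\leq T$. If
$R\leq Cs^{-2}$, $\diam P\leq Cs$ and $\vol P\geq s^n/C$ for some $s\leq s_0$,
then $P$ is $m$-standard.
\end{lem}

\pf Otherwise there are such $P_k$, with $s_k\to0$, which are not $k$-standard.
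Rescale $P_k$ by $s_k^{-2}$ and run the Ricci flow for a short uniform time. A
subsequence converges for positive times to a flow on a compact orbifold $P$,
which is diffeomorphic to $P_k$ for large $k$. The limit is weakly PIC2 and
satisfies $\Rm-\theta R\,I\in\mathrm{PIC}$. It is not flat, since a torus has
no metric of positive scalar curvature \cite{GL}. So we can fix a positive time
at which it is strictly PIC. It suffices to show that $P$ is a finite connected
sum of spherical orbifolds.

Apply Berger's holonomy theorem to the regular part of $P$. Either the
restricted holonomy group is $SO(n)$, or the metric is Einstein, locally
K\"ahler or locally reducible. In the first case, equality in (\ref{pic}) for
one frame would imply equality for all frames by (D), and so $R=0$. Hence the
metric is strictly PIC2, and $P$ is spherical by (D). In the Einstein case $P$
is again spherical by (D). A K\"ahler metric is never strictly PIC.

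In the reducible case the universal cover splits. Strict PIC forces it to be
$X\times\R$, with $X$ a strictly PIC1 manifold, which is compact by Myers'
theorem. The normalized flow on $X$ preserves its isometries. So by (D), $P$ is
diffeomorphic to a compact quotient $(\Sp^{n-1}\times\R)/G$ by isometries. The
group $G$ acts on $\R$ through $\mathbb Z$ or the infinite dihedral group. Cut
$P$ along a generic cross section $\Sp^{n-1}/\Gamma$ and attach two discs. We
obtain either $\Sp^n/\Gamma$, or two quotients of $\Sp^n$ by finite subgroups
of $O(n)\times O(1)$. \epf

\noindent{\bf Proof of Theorem \ref{orb}}. With the functions of Propositions
\ref{cv} and \ref{neck}, put
\[
L_1=L(1),\qquad D=\max\{D(L_1),C_0\},\qquad L_2=40\big(L(L_1)+L_1+C_1\big).
\]
Choose $h\leq\min\{r_0,1/L_2\}$ so small that
\begin{equation}\label{h}
\omega(2C_0Dh^{-2})\leq(L_2h)^{-2}.
\end{equation}
One more smallness condition on $h$ is imposed in Step 3.

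A slice with $R\leq Dh^{-2}$ can be flowed for a fixed time $c(n)h^2/D$, during
which $R\leq2Dh^{-2}$. At the end of this time we do surgery on a maximal
family of disjoint old necks of scale $h$. Then we delete every component which
contains a point with $R>Dh^{-2}$. We repeat this, starting from $(\Or,g_0)$.
Since nonempty slices have $t<T$, nothing is left after finitely many rounds.
The resulting $h$-surgical solution is $L_2$-fine, by (\ref{h}) and Theorem
\ref{pinch}(i). By backward induction on the rounds, it suffices to find $m$
such that every deleted component $U$ is $m$-standard.

\emph{Step 1: every point of $U$ lies within distance $L_1h$ of the set
$\{R\geq h^{-2}\}$.}

Suppose $q\in U$ does not. Choose $p\in U$ with $R(p)>Dh^{-2}$. A minimizing
geodesic from $p$ to $q$ contains a point $y$ with $R(y)=h^{-2}$. We have
$d(y,q)>L_1h$, and $d(y,p)\geq L_1h$ by Proposition \ref{cv}. By Proposition
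\ref{neck}, $y$ is the center of an old neck in $U$. Being old, this neck and
its $h$-neighborhood miss the new regions just created. So it was an old neck
before the surgery, disjoint from the chosen ones. This contradicts maximality.

\emph{Step 2: cutting $U$ into bounded pieces.}

Do surgery on a maximal family of disjoint necks in $U$ of scale at most $h$,
old or not. (This serves only to identify $U$, and is not part of the surgical
solution. From here on, new regions, caps and tips refer to this operation.)
The scales are at least $h/\sqrt{2D}$, so the family is locally finite. Let $P$
be a component of the result. Let $P^\circ\subset U$ be the complement in $P$
of the interiors of the new regions, and put
\[
s=\sup_{P^\circ}\min\{h,R^{-1/2}\}.
\]
By Lemma \ref{surg}(b), the new regions of $P$ have scale at most $2s$. The
curvature of $P$ lies in $\F_t$, and by (\ref{h}) its sectional curvatures are
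at least $-(L_2s)^{-2}$.

We claim that $\diam P\leq2L_2s$. Otherwise $P$ contains a minimizing geodesic
of length $2L_2s$, with endpoints $p,q$ and midpoint $y$. Suppose that the tip
$o$ of a new region $N$ lies within distance $L_2s/10$ of $y$. Since
$\cosh2>\cosh^2(1.1)$, the comparison angle of the triangle $poq$ at $o$, in
curvature $-(L_2s)^{-2}$, exceeds $\pi/2$. Minimizing geodesics from $o$ to $p$
and $q$ meet $\partial N$ at points $p'$ and $q'$. By Toponogov's theorem the
comparison angle of $p'oq'$ also exceeds $\pi/2$, so $d(p',q')\geq d(o,p')$.
This contradicts Lemma \ref{surg}(c).

Consequently $B(y,L_2s/20)$ misses the new regions. It is thus a ball in $U$
which misses the chosen necks, and $y$ is the midpoint of a geodesic of length
$L_2s/20$ which minimizes in $U$. If $R(y)\geq h^{-2}$, let $x=y$. Otherwise
$s=h$, and by Step 1 we can choose $x$ within distance $L_1h$ of $y$ with
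$R(x)=h^{-2}$. In both cases $R(x)^{-1/2}\leq s$, and Proposition \ref{neck}
with $A=L_1$ gives a neck centered at $x$. This neck lies in $B(y,L_2s/20)$,
contrary to maximality. The claim is proved, and $P$ is compact.

\emph{Step 3: the pieces are standard.}

Choose $x\in P^\circ$ with $R(x)\leq4s^{-2}$. By Lemma \ref{surg}(c), a
minimizing geodesic of $P$ between points of $P^\circ$ avoids the caps. So
$P^\circ$ lies within distance $2L_2s$ of $x$ in $U$. Proposition \ref{cv}
gives $R\leq Cs^{-2}$ on $P^\circ$. By Lemma \ref{surg}(b) the new regions of
$P$ then have scale at least $s/C$, and $R\leq Cs^{-2}$ on all of $P$, after
increasing $C$. The ball $B(x,s/C)$ avoids the caps, so Proposition \ref{cv}
also gives $\vol P\geq v_0(s/C)^n$.

The constant $C$ does not depend on $h$. Let $s_0$ and $m$ be the constants of
Lemma \ref{closed} for these bounds, and require $h\leq s_0$. Then every $P$ is
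$m$-standard, and hence so is $U$. \epf

To pass to manifolds we need an elementary fact.

\begin{lem}[cf. Lemmas 5.1 and 5.2 in \cite{CTZ}, and \cite{Hu22}]\label{axis}
If $\Sp^n/G$ has singular points, all of them isolated, then the points of
$\Sp^n$ with nontrivial stabilizer form a single antipodal pair.
\end{lem}

\pf The fixed space of a nontrivial element of $G$ is zero or a line, its axis.
Suppose that some stabilizer has even order. It contains an involution with an
axis $l$, and this involution is $-1$ on $l^\perp$. The product of two distinct
involutions with axes would fix a subspace of dimension $n-1\geq2$. So there is
only one such involution, and $G$ preserves $l$. If $\gamma\in G$ had an axis
$l'\neq l$, then $\gamma^2$ would fix $l+l'$. Thus $\gamma$ would be a second
involution with an axis, which is impossible.

Suppose that all stabilizers have odd order. Then $n$ is even, and the
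stabilizers lie in $G'=G\cap SO(n+1)$. Every nontrivial element of $G'$ has
exactly two fixed points on $\Sp^n$. Let $n_1,\dots,n_k\geq3$ be the orders of
the stabilizers of the nonfree $G'$-orbits. Counting fixed points gives
$\sum_i(1-1/n_i)=2-2/|G'|$. This forces $k=2$ and $n_1=n_2=|G'|$. \epf

\noindent{\bf Proof of Theorem \ref{main}} (cf. \cite{CTZ}; the use of the disc
theorem at singular points is taken from \cite{Hu23}). The bounds on curvature
and injectivity radius give a lower bound for the volumes of unit balls. So $M$
is $m$-standard by Theorem \ref{orb}. As $M$ is a manifold, every singular
point of a summand is the center of one of the discs.

The discs at singular points may be assumed to be round balls, parametrized by
orthogonal maps in normal coordinates, up to scale. Indeed, shrink the disc
into a normal chart, and lift its embedding to a map $\varphi$ which is
equivariant with respect to an isomorphism of the local groups. The maps
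$\varphi(\lambda x)/\lambda$ deform $\varphi$ to its linear part, and the polar
decomposition deforms the linear part to a multiple of an orthogonal map. Both
deformations are equivariant, and they extend to an isotopy of the summand.

By Lemma \ref{axis}, a singular summand with these balls removed is
$(\Sp^{n-1}\times[-1,1])/G$, where $G\subset O(n)\times O(1)$ acts freely. Give
it the product metric. The gluing maps at singular points are now isometries of
the boundary components. Perform these gluings first. Each resulting component
$X$ is a complete manifold locally isometric to the round cylinder, hence a
quotient of the cylinder by a discrete group of isometries. The remaining discs
are ordinary ones. They exhibit $M$ as a connected sum of the manifolds $X$ and
of spherical manifolds $\Sp^n/G$ with $|G|\leq m$.

It remains to count diffeomorphism types. The groups $O(n)$ and $O(n+1)$ have
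finitely many conjugacy classes of subgroups of order at most $m$. So there are
finitely many spherical summands, and finitely many possibilities for the
generic cross section $Y=\Sp^{n-1}/\Gamma$ of $X$. Each $X$ is one of the
following: the product $Y\times\R$; the mapping torus of an isometry of $Y$; or
$Y\times[0,\infty)$ or $Y\times[0,1]$ with each boundary component divided by a
free isometric involution. Its diffeomorphism type depends only on the
component of $\mathrm{Isom}(Y)$ containing the monodromy, or on the classes of
the involutions under conjugation by the identity component. As
$\mathrm{Isom}(Y)$ is a compact Lie group, there are finitely many of each.
\epf

\end{document}
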